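\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}

\title{Weighted EFX Allocations for Two Agents: \\ The Optimal Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with equal entitlements can always divide indivisible items in an EFX manner. With unequal entitlements, a weighted EFX (WEFX) allocation may not exist even for two additive agents. For goods, the best approximation ratio that can be guaranteed was known to lie between $1/4$ and $0.786\ldots$. We close this gap for both goods and chores. Specifically, we show the following, where $\varphi$ is the golden ratio: (i) two additive agents with arbitrary weights always have a $1/\sqrt{\varphi}$-WEFX allocation of goods and a $\sqrt{\varphi}$-WEFX allocation of chores, and both ratios are optimal, (ii) exact WEFX is guaranteed for two agents if and only if one weight is an integer multiple of the other, and (iii) for chores, the guarantee for integer multiples extends to any number of agents when all but the heaviest agent have the same weight and the same ranking. All of these allocations can be found in polynomial time.
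\end{abstract}

\section{Introduction}
In discrete fair division, a set $M$ of $m$ indivisible items is to be divided among a set $N=\{1,\ldots,n\}$ of agents. The items may be {\it goods}, for which agent $i$ has a valuation function $v_i$, or {\it chores}, for which she has a cost function $c_i$. All such functions in this paper are additive. The agents often have unequal claims or obligations, as with heirs who have different shares or employees who work different hours. This is modeled by giving each agent $i$ a {\it weight} $w_i>0$ and comparing bundles per unit of weight (see the survey \cite{Suk25}).

Since envy cannot always be avoided when items are indivisible, one asks that it be small. A standard requirement is {\it envy-freeness up to any item} (EFX) \cite{CKM19}. For equal weights, the case of two agents is the starting point of the theory: one agent cuts, the other chooses, and the outcome is EFX \cite{PR20}. For unequal weights the two pieces are no longer interchangeable, and even this first case has remained unresolved.

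\paragraph{Weighted EFX for goods}
For $\gamma\le 1$, an allocation $A=(A_1,\ldots,A_n)$ of goods is {\it $\gamma$-WEFX} if
\[
\frac{v_i(A_i)}{w_i}\ \ge\ \gamma\cdot \frac{v_i(A_j\setminus\{g\})}{w_j}
\qquad\text{for all } i\ne j \text{ and } g\in A_j .
\]
Springer, Hajiaghayi, and Yami \cite{SHY24} showed that no ratio better than $0.786\ldots$ can be guaranteed for two agents. On the positive side, they obtained exact WEFX when one weight is an integer multiple of the other, and a ratio that decays with $m$ in general. Neoh and Teh \cite{NT25} gave the first constant ratio for two agents, namely $1/4$. To our knowledge, these are the best previous bounds.

\paragraph{Weighted EFX for chores}
For $\alpha\ge 1$, an allocation $A$ of chores is {\it $\alpha$-WEFX} if
\[
\frac{c_i(A_i\setminus\{e\})}{w_i}\ \le\ \alpha\cdot \frac{c_i(A_j)}{w_j}
\qquad\text{for all } i\ne j \text{ and } e\in A_i .
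\]
We say {\it WEFX} when the ratio is $1$. For two agents, no ratio below $1.272\ldots$ can be guaranteed \cite{SHY24}. The two-agent problems for goods and chores are equivalent (Observation~\ref{ob:dual}), so the result of \cite{NT25} gives the upper bound $4$.

\subsection{Our Results}
Let $\varphi=(1+\sqrt5)/2$, so that $\sqrt\varphi=1.272\ldots$ and $1/\sqrt\varphi=0.786\ldots$. We prove the following three results.

\begin{result}[Theorems~\ref{thm:main} and~\ref{thm:ratio}]\label{res:1}
Two agents with arbitrary weights always have a $\sqrt\varphi$-WEFX allocation of chores and a $1/\sqrt\varphi$-WEFX allocation of goods. These can be found in polynomial time, and neither ratio can be improved.
\end{result}

\begin{result}[Theorem~\ref{thm:ratio}]\label{res:2}
Let $W\ge1$ be the ratio of the two weights. A WEFX allocation exists for every two-agent instance with weight ratio $W$ if and only if $W$ is an integer. For chores, the worst approximation ratio over $W\in[j,j+1]$ is $1+\frac{1}{2j}+O(1/j^2)$.
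\end{result}

\begin{result}[Theorem~\ref{thm:many}]\label{res:3}
A WEFX allocation of chores exists when $n-1$ agents have weight $1$ and identical ordering cost functions, and the last agent has an integer weight and any additive cost function. It can be found in polynomial time.
\end{result}

Result~\ref{res:1} is the main result, and it settles the approximability of WEFX for two agents. Its new part is the guarantee, which improves $1/4$ to $0.786\ldots$ for goods and $4$ to $1.272\ldots$ for chores. The matching impossibility is that of \cite{SHY24}, and we recover it as a special case of a more general construction.

Result~\ref{res:2} shows that the integrality assumption of \cite{SHY24} cannot be weakened at all. We also determine the optimal ratio exactly for $W$ in an initial part of every interval $[j,j+1]$, whose length tends to $1/2$ as $j$ grows.

Result~\ref{res:3} contains two known theorems: the one for two agents with integer weight ratio \cite{SHY24}, and the one of Kobayashi, Mahara, and Sakamoto \cite{KMS23}, in which the last agent also has weight $1$. We do not determine the optimal ratio for general instances with three or more agents.

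\subsection{Related Work}

\paragraph{EFX with equal weights}
For additive goods, EFX allocations exist for three agents \cite{CGM24}, and $1/\sqrt2$-EFX allocations exist for any number of agents \cite{Pra26}. For additive chores, EFX allocations exist when all agents rank the chores in the same way \cite{LLW22}, and when $m\le 2n$ \cite{KMS23}. He and Tao \cite{HT26} showed that they can fail to exist for every $n\ge4$. The best general ratio for chores is at least $11/10$ \cite{QFL26} and at most $2$ \cite{GM26}, and the ratio $3+\varepsilon$ is achievable in polynomial time \cite{QFL26,Mur26}.

\paragraph{Other weighted notions}
If envy need only vanish after the removal of {\it some} item, then fair allocations exist for all weights and any number of agents. This holds for goods \cite{CISZ21} and for chores \cite{WZZ23,SHY24}. For chores, weighted proportionality up to any item can always be achieved \cite{LLW22}, although not always together with Pareto optimality \cite{AL26}.

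\subsection{Organization}
Section~\ref{sec:pre} fixes notation and replaces the weights by a pair of envy factors. Section~\ref{sec:main} proves the guarantee in Result~\ref{res:1}. Section~\ref{sec:ratio} gives the lower bounds and studies the dependence on the weight ratio. Section~\ref{sec:many} treats any number of agents.

\section{Preliminaries}\label{sec:pre}
Each cost function $c_i:2^M\to\mathbb{R}_{\ge0}$ is additive. An {\it allocation} is a partition of all of $M$ into $n$ possibly empty bundles. We write $[k]=\{1,\ldots,k\}$ and drop the braces around single items. For $S\subseteq M$, let
\[
c_i^-(S)=\max_{e\in S}c_i(S\setminus e),
\]
with $c_i^-(\emptyset)=0$. Thus the removed chore may have cost zero. Running times refer to rational costs and weights.

Until Section~\ref{sec:many} we have $n=2$. We number the agents so that $w_1\le w_2$, and put $W=w_2/w_1$. By the following standard exchange of bundles, it suffices to consider chores.

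\begin{observation}\label{ob:dual}
An allocation $(A_1,A_2)$ of goods is $(1/\alpha)$-WEFX for valuations $(v_1,v_2)$ and weights $(w_1,w_2)$ if and only if $(A_2,A_1)$ is an $\alpha$-WEFX allocation of chores for costs $(v_1,v_2)$ and weights $(w_2,w_1)$.
\end{observation}
\begin{proof}
For $i\ne j$, both conditions read $v_i(A_j\setminus g)/w_j\le\alpha\, v_i(A_i)/w_i$ for all $g\in A_j$.
\end{proof}

\paragraph{$(a,b)$-EFX allocations}
For $a,b>0$, we call an allocation $(A_1,A_2)$ of chores {\it $(a,b)$-EFX} if
\[
c_1^-(A_1)\le a\cdot c_1(A_2)\qquad\text{and}\qquad c_2^-(A_2)\le b\cdot c_2(A_1).
\]
We say that agent $1$ {\it accepts} the allocation if the first inequality holds, and that agent $2$ accepts it if the second holds. Otherwise the agent {\it rejects} it. An allocation is $\alpha$-WEFX exactly when it is $(\alpha/W,\alpha W)$-EFX. Hence the approximation ratio is $\sqrt{ab}$, and the weights only decide how the product $ab$ is split between the agents.

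\begin{example}\label{ex:1}
Let $(w_1,w_2)=(4,5)$, with the costs in Table~\ref{tab:ex}. If $A_1$ contains $e_1$ or $e_2$ together with another chore, then $c_1^-(A_1)/4\ge 10/4>10/5\ge c_1(A_2)/5$. If $A_1$ is $\{e_1\}$ or $\{e_2\}$, then $c_2^-(A_2)/5=13/5>10/4=c_2(A_1)/4$. In the remaining case $c_2^-(A_2)/5\ge 10/5>6/4\ge c_2(A_1)/4$. So no allocation is WEFX.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
 & $e_1$ & $e_2$ & $e_3$ & $e_4$\\ \hline
agent 1 & 10 & 10 & 0 & 0\\
agent 2 & 10 & 10 & 3 & 3
\end{tabular}
\caption{The costs in Example~\ref{ex:1}}
\label{tab:ex}
\end{table}

The next lemma is the chore form of the cut-and-choose procedure for integer weights in \cite{SHY24}. We include its short proof.

\begin{lemma}\label{lem:cut}
If some integer $k$ satisfies $1/a\le k\le b$, then an $(a,b)$-EFX allocation exists and can be found in polynomial time.
\end{lemma}
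\begin{proof}
Start with $k+1$ empty parts, of which only the nonempty ones need to be stored. Take the chores in non-increasing order of $c_1$, and add each to a part that is currently cheapest for agent $1$. The last chore added to a part is a cheapest chore in it, and the part was a cheapest part just before that addition. Since parts only grow, $c_1^-(B)\le c_1(B')$ holds for any two final parts $B$ and $B'$.

Let $A_1$ be a part of maximum cost for agent $2$, and let $A_2$ be the union of the other $k$ parts. Then $c_1^-(A_1)\le c_1(A_2)/k$ and $c_2(A_2)\le k\, c_2(A_1)$.
\end{proof}

\section{Existence of $\sqrt\varphi$-WEFX for Two Agents}\label{sec:main}
This section proves the following theorem.

\begin{theorem}\label{thm:main}
For two agents with additive functions and arbitrary weights, there exist a $\sqrt\varphi$-WEFX allocation of chores and a $1/\sqrt\varphi$-WEFX allocation of goods. Both can be found in polynomial time.
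\end{theorem}

Put $a=\sqrt\varphi/W$ and $b=\sqrt\varphi\,W$. Then $ab=\varphi$ and $b>1$, and we need an $(a,b)$-EFX allocation of chores. If $b\le\varphi$ or $b\ge2$, then $\lfloor b\rfloor\ge b/\varphi=1/a$ and Lemma~\ref{lem:cut} applies. If $c_i(M)=0$ for some $i$, then agent $i$ can take every chore. So we assume from now on that
\begin{equation}\label{eq:range}
\varphi<b<2,\qquad \varphi/2<a<1,
\end{equation}
and, after scaling, that $c_1(M)=c_2(M)=1$. Define
\[
\mu=\frac{a}{1+a},\qquad \nu=\frac1{1+b}.
\]
Agent $1$ accepts whenever $c_1(A_1)\le\mu$, and agent $2$ accepts whenever $c_2(A_1)\ge\nu$. By \eqref{eq:range}, we have $\nu<1/(1+\varphi)=2-\varphi<1/2$.

The procedure is given in Algorithm~\ref{alg:main}. It first tries to give a single chore to agent $1$, and then to give just two chores to agent $2$. If neither test applies, it builds a bundle for agent $1$ that is just large enough for agent $2$. The chores are taken in order of their cost ratio, as in the adjusted winner procedure \cite{BT96}. Agent $1$ can reject this bundle only if the last chore taken, which we call the {\it pivot}, is expensive for her. We then set the pivot aside and build a second bundle. A second rejection would give two pivots that are together so expensive that the two-chore test would have applied.

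\begin{algorithm}[htb]
\caption{Case when $ab=\varphi$ and $\varphi<b<2$}
\label{alg:main}
\begin{algorithmic}[1]
\Require a set of chores $M$ and cost functions with $c_1(M)=c_2(M)=1$.
\Ensure an $(a,b)$-EFX allocation.
\If{some $e\in M$ has $c_2(e)\ge\nu$}
    \State \Return $(\{e\},M\setminus e)$ \label{line:single}
\EndIf
\If{some distinct $f,g\in M$ have $c_1(f)+c_1(g)\ge1-\mu$}
    \State \Return $(M\setminus\{f,g\},\{f,g\})$ \label{line:pair}
\EndIf
\State $(S,h)\leftarrow\textsc{Cover}(M)$
\If{agent $1$ accepts $(S,M\setminus S)$}
    \State \Return $(S,M\setminus S)$ \label{line:first}
\EndIf
\State $(S',h')\leftarrow\textsc{Cover}(M\setminus h)$
\State \Return $(S',M\setminus S')$ \label{line:second}
\Statex
\Procedure{Cover}{$G$} \Comment{requires $c_2(G)\ge\nu$}
    \State Sort the chores $e\in G$ with $c_2(e)>0$ in non-decreasing order of $c_1(e)/c_2(e)$.
    \State Let $P$ be the longest prefix with $c_2(P)<\nu$, and let $h$ be the next chore.
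    \State Let $S$ be an inclusion-minimal subset of $P\cup h$ with $c_2(S)\ge\nu$.
    \State \Return $(S,h)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Note that the set returned by \textsc{Cover} contains the pivot, because $c_2(P)<\nu$. The following lemma describes the consequences of a rejection.

\begin{lemma}\label{lem:pivot}
Let $G\subseteq M$ satisfy $c_2(G)\ge\nu$, and let $(S,h)=\textsc{Cover}(G)$. Put $\lambda=c_1(h)/c_2(h)$, $x=c_1^-(S)$, and $y=\min_{e\in S}c_1(e)$. If agent $1$ rejects $(S,M\setminus S)$, then the following hold.
\begin{enumerate}
\item[(i)] $\mu(1-y)<x<\lambda\nu$.
\item[(ii)] $\displaystyle c_1(h)>c_1(M\setminus G)+(1-y)\Bigl(\frac{\mu}{\nu}\,c_2(G)-1\Bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the sorting, $c_1(e)\le\lambda c_2(e)$ for $e\in P\cup h$, and $c_1(e)\ge\lambda c_2(e)$ for $e\in G\setminus P$. The latter also holds for the chores with $c_2(e)=0$.

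(i) Since $c_1(S)=x+y$, the rejection means $x>a(1-x-y)$, which is $x>\mu(1-y)$. In particular $x>0$, and so $\lambda>0$. Let $e^*\in S$ have $c_1(e^*)=y$. The minimality of $S$ gives $c_2(S\setminus e^*)<\nu$. Hence $x=c_1(S\setminus e^*)\le\lambda c_2(S\setminus e^*)<\lambda\nu$.

(ii) Since $S\setminus h\subseteq P$, we have $c_1(P)\ge x+y-c_1(h)$. Moreover, $c_2(G\setminus P)>c_2(G)-\nu\ge0$, so (i) gives
\[
c_1(G\setminus P)\ \ge\ \lambda\bigl(c_2(G)-\nu\bigr)\ \ge\ \frac{x}{\nu}\,c_2(G)-x .
\]
Adding the two bounds yields $c_1(G)\ge y-c_1(h)+(x/\nu)c_2(G)$. Substituting $c_1(G)=1-c_1(M\setminus G)$ and using $x>\mu(1-y)$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{ob:dual} and the reductions above, it remains to show that Algorithm~\ref{alg:main} is correct and efficient. We begin with correctness.

In line~\ref{line:single}, we have $c_1^-(A_1)=0$ and $c_2(A_1)\ge\nu$, so both agents accept. If the algorithm does not stop there, then
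\begin{equation}\label{eq:small}
c_2(e)<\nu\qquad\text{for every } e\in M .
\end{equation}

In line~\ref{line:pair}, we have $c_1(A_1)\le\mu$, so agent $1$ accepts. By \eqref{eq:small}, $c_2^-(A_2)<\nu$ and $c_2(A_1)>1-2\nu=(b-1)\nu$. Since $b>\varphi$, we have $b(b-1)>1$, so agent $2$ accepts too. If the algorithm does not stop there either, then
\begin{equation}\label{eq:pair}
c_1(f)+c_1(g)<1-\mu\qquad\text{for all distinct } f,g\in M .
\end{equation}

Both calls of \textsc{Cover} are valid, since $c_2(M\setminus h)>1-\nu>\nu$. Agent $2$ accepts in lines~\ref{line:first} and~\ref{line:second}, since $c_2(S)\ge\nu$ and $c_2(S')\ge\nu$. Suppose for a contradiction that agent $1$ rejects both $(S,M\setminus S)$ and $(S',M\setminus S')$. Let $P,\lambda,x,y$ refer to the first call, and let $y'=\min_{e\in S'}c_1(e)$.

\begin{claim}\label{cl:y}
$y<1-\varphi/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:y}]
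Agent $1$ accepts any single chore, so $|S|\ge2$. There are two cases.
\begin{description}
\item[Case 1:] $|S|=2$.\\
By Lemma~\ref{lem:pivot}~(i) and \eqref{eq:pair}, we have $\mu(1-y)+y<x+y<1-\mu$. Therefore
\[
y<\frac{1-2\mu}{1-\mu}=1-a<1-\frac{\varphi}{2}.
\]
\item[Case 2:] $|S|\ge3$.\\
We first note that $c_1(P)\le c_2(P)$. If $\lambda\le1$, this follows from $c_1(P)\le\lambda c_2(P)$. If $\lambda>1$, it follows from $1-c_1(P)\ge\lambda(1-c_2(P))$. As $P$ contains at least two chores of $S$, we obtain
\[
2y\le c_1(P)\le c_2(P)<\nu<2-\varphi .
\]
\end{description}
In both cases the claim holds.
\end{proof}

Define
\[
\kappa=\frac{\mu}{\nu}-1=\frac{ab-1}{1+a}=(\varphi-1)(1-\mu),\qquad z=\frac{c_1(h)}{1-y}.
\]
Lemma~\ref{lem:pivot}~(ii) with $G=M$ gives $z>\kappa>0$. Lemma~\ref{lem:pivot}~(i) gives $\lambda>\mu(1-y)/\nu$, and hence
\[
\frac{\mu}{\nu}\,c_2(h)=\frac{\mu}{\nu}\cdot\frac{c_1(h)}{\lambda}<z .
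\]
We now apply Lemma~\ref{lem:pivot}~(ii) with $G=M\setminus h$, for which $c_2(G)=1-c_2(h)$. This yields
\[
c_1(h')\ >\ c_1(h)+(1-y')\Bigl(\kappa-\frac{\mu}{\nu}\,c_2(h)\Bigr)
\ \ge\ c_1(h)+(1-y')(\kappa-z)\ \ge\ c_1(h)+\kappa-z ,
\]
where we used $0\le y'\le1$ and $\kappa<z$. Recall that $c_1(h)=(1-y)z$. Claim~\ref{cl:y} gives $1-2y>0$ and $2(1-y)>\varphi$. Consequently,
\[
c_1(h)+c_1(h')\ >\ \kappa+(1-2y)z\ >\ 2(1-y)\kappa\ >\ \varphi(\varphi-1)(1-\mu)\ =\ 1-\mu .
\]
Since $h\ne h'$, this contradicts \eqref{eq:pair}. Thus the returned allocation is $(a,b)$-EFX.

We turn to the running time. The two initial tests only involve the costliest chore of agent $2$ and the two costliest chores of agent $1$. A call of \textsc{Cover} sorts once, and finds $S$ by scanning $P$ and deleting each chore that is not needed to keep the cost at least $\nu$. Hence Algorithm~\ref{alg:main} uses $O(m\log m)$ arithmetic operations and comparisons. All numbers lie in the fixed field $\mathbb{Q}(\sqrt\varphi)$ and have polynomial size, so each comparison takes polynomial time.
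\end{proof}

\section{Dependence on the Weight Ratio}\label{sec:ratio}
For $W\ge1$, let $\alpha^*(W)$ be the infimum of all $\alpha\ge1$ such that every two-agent chore instance with weight ratio $W$ has an $\alpha$-WEFX allocation. By Observation~\ref{ob:dual}, the corresponding ratio for goods is $1/\alpha^*(W)$. For an integer $j\ge1$, define
\[
\psi_j=\frac{1+\sqrt{1+4/j}}{2},\qquad W_j=j\sqrt{\psi_j}.
\]
Then $\psi_1=\varphi$ and $\psi_j(\psi_j-1)=1/j$. It follows that $1<\psi_j<1+1/j$ and $j<W_j<j+1$.

\begin{theorem}\label{thm:ratio}
The following hold for two agents.
\begin{enumerate}
\item[(i)] Every instance with weight ratio $W$ has a WEFX allocation if and only if $W$ is an integer.
\item[(ii)] If $j\le W\le W_j$, then $\alpha^*(W)=W/j$. In particular, $\max_{W\ge1}\alpha^*(W)=\sqrt\varphi$, and the maximum is attained at $W=\sqrt\varphi$.
\item[(iii)] $\sqrt{\psi_j}\le\sup_{W\in[j,j+1]}\alpha^*(W)\le\sqrt{1+1/j}$, and both bounds are $1+\frac1{2j}+O(1/j^2)$.
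\end{enumerate}
\end{theorem}

All lower bounds come from one family of instances that generalizes Example~\ref{ex:1}. It has several equal large chores and many small chores that are free for agent $1$. When agent $1$ holds $r$ large chores, neither agent can hold a small chore: agent $1$ would lose the benefit of removing a large one, and agent $2$ has no room for all of them.

\begin{lemma}\label{lem:lower}
Let $a,b>0$, and let $r$ and $\ell$ be positive integers such that
\[
a\ell<r\qquad\text{and}\qquad br-\frac{b}{b+1}<\ell .
\]
Then some instance has no $(a,b)$-EFX allocation.
\end{lemma}
\begin{proof}
The second inequality implies $\ell/b-r+1>0$. It also implies
\[
\Bigl(\frac{\ell}{b}-r+1\Bigr)-(br-\ell)=\frac{b+1}{b}\Bigl(\ell-br+\frac b{b+1}\Bigr)>0 .
\]
Hence we can choose $s>0$ with $br-\ell<s<\ell/b-r+1$, and then a positive integer $t$ with $\ell+s-s/t>br$.

Take $r+\ell$ large chores of cost $1$ for both agents. Add $t$ small chores, each of cost $0$ for agent $1$ and $s/t$ for agent $2$. Consider any allocation, and let $p$ be the number of large chores in $A_1$.
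\begin{description}
\item[Case 1:] $p>r$, or $p=r$ and $A_1$ contains a small chore.\\
Then $c_1^-(A_1)\ge r>a\ell\ge a\,c_1(A_2)$, so agent $1$ rejects.
\item[Case 2:] $p=r$ and $A_1$ contains no small chore.\\
Then $c_2^-(A_2)\ge\ell+s-s/t>br=b\,c_2(A_1)$, so agent $2$ rejects.
\item[Case 3:] $p<r$.\\
Then $A_2$ has at least $\ell+1$ large chores. Hence $c_2^-(A_2)\ge\ell>b(r-1+s)\ge b\,c_2(A_1)$, so agent $2$ rejects.
\end{description}
Thus no allocation is $(a,b)$-EFX.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
(i) If $W$ is an integer, apply Lemma~\ref{lem:cut} with $k=W$. Otherwise, we claim that the fractional part of $rW$ lies in $(0,1/2]$ for some positive integer $r$. Let $d=\lceil W\rceil-W$. If $d\ge1/2$, take $r=1$. If $d<1/2$, take the least $r$ with $rd\ge1/2$. Then $rd<1$, and the fractional part of $rW$ is $1-rd$, as claimed. Put $\ell=\lfloor rW\rfloor$. Since $W>1$, we have
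\[
0<rW-\ell\le\frac12<\frac{W}{W+1}.
\]
So Lemma~\ref{lem:lower} applies with $(a,b)=(1/W,W)$.

(ii) Lemma~\ref{lem:cut} with $k=j$ gives $\alpha^*(W)\le W/j$. For the converse, let $\alpha<W/j$ and $(a,b)=(\alpha/W,\alpha W)$. Then $aj<1$ and $b<W^2/j\le j\psi_j$. The function $b-b/(b+1)=b^2/(b+1)$ is increasing for $b>0$, and it equals $j$ at $b=j\psi_j$. So Lemma~\ref{lem:lower} applies with $r=1$ and $\ell=j$. Taking $j=1$ gives $\alpha^*(\sqrt\varphi)=\sqrt\varphi$, and Theorem~\ref{thm:main} shows that this is the maximum.

(iii) The lower bound is (ii) at $W=W_j$. For $W\in[j,j+1]$, Lemma~\ref{lem:cut} with $k=j$ and with $k=j+1$ gives
\[
\alpha^*(W)\le\min\Bigl\{\frac Wj,\frac{j+1}W\Bigr\}\le\sqrt{1+\frac1j}.
\]
The asymptotic estimate follows from $\psi_j=1+1/j+O(1/j^2)$.
\end{proof}

Every violation in the proof of Lemma~\ref{lem:lower} is strict. Therefore the zero costs can be replaced by sufficiently small positive ones, and Theorem~\ref{thm:ratio} also holds for strictly positive costs.

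\section{When $n-1$ Agents Have the Same Weight and Ordering}\label{sec:many}
We now allow any number $n\ge2$ of agents. Agents $1,\ldots,n-1$ have {\it identical ordering} cost functions if the chores can be listed as $e_1,\ldots,e_m$ so that $c_i(e_1)\ge\cdots\ge c_i(e_m)$ for every $i\in[n-1]$.

\begin{theorem}\label{thm:many}
Suppose that agents $1,\ldots,n-1$ have weight $1$ and identical ordering cost functions, and that agent $n$ has a positive integer weight $k$. Then a WEFX allocation of chores exists, and it can be found in polynomial time.
\end{theorem}

We use the technique of \cite{KMS23}: insert the chores in non-increasing order while maintaining a matching between agents and bundles, and repair the matching along a path or cycle of cheapest bundles. Here there are $n-1+k$ parts, and agent $n$ holds the $k$ parts that are cheapest for her. The additional point is to decide which of her parts should grow. We find it by starting the path at the part that she would switch to.

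Let $U$ be a set of size $n-1+k$. A {\it state} consists of disjoint sets $B_u\subseteq M$ for $u\in U$ and an injection $\sigma:[n-1]\to U$. Write $K=U\setminus\sigma([n-1])$, so that $|K|=k$. The state is {\it valid} if
\begin{align}
c_i^-(B_{\sigma(i)})&\le c_i(B_u) &&\text{for all } i\in[n-1] \text{ and } u\in U, \label{eq:I1}\\
c_n(B_u)&\le c_n(B_{u'}) &&\text{for all } u\in K \text{ and } u'\in U\setminus K. \label{eq:I2}
\end{align}

\begin{lemma}\label{lem:insert}
Consider a valid state and an unallocated chore $e$ such that $c_i(e)\le c_i(e')$ for every $i\in[n-1]$ and every allocated chore $e'$. Then we can add $e$ to one part and change $\sigma$ so that the state stays valid.
\end{lemma}
\begin{proof}
For $i\in[n-1]$, let $f(i)\in U$ minimize $c_i(B_u)$ in the current state. After $e$ is added to some part, condition \eqref{eq:I1} holds for agent $i$ in each of the following situations.
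\begin{enumerate}
\item[(a)] She keeps her part, and that part does not receive $e$.
\item[(b)] She holds the part with index $f(i)$, whether or not it receives $e$.
\end{enumerate}
Both follow from the fact that parts only grow. For (b), we also use $c_i^-(B_{f(i)}\cup e)=c_i(B_{f(i)})$, which holds by the choice of $e$.

Let $u_0$ minimize $c_n(B_u)$ over $u\in U\setminus K$. As long as $u_t\notin K$, put $i_t=\sigma^{-1}(u_t)$ and $u_{t+1}=f(i_t)$. Stop at the first $t$ for which $u_t$ lies in $K$ or repeats an earlier index.
\begin{description}
\item[Case 1:] $u_t=u_s$ for some $s<t$.\\
Reassign each of $i_s,\ldots,i_{t-1}$ to her index under $f$, and add $e$ to $B_{u_t}$, which is now held by $i_{t-1}$. Every agent in $[n-1]$ is in situation (a) or (b). The set $K$ is unchanged and only a part outside $K$ has grown, so \eqref{eq:I2} still holds.
\item[Case 2:] $u_t\in K$ and $c_n(B_{u_t}\cup e)\le c_n(B_{u_0})$.\\
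Add $e$ to $B_{u_t}$ and keep $\sigma$. Every agent in $[n-1]$ is in situation (a), and \eqref{eq:I2} holds by the choice of $u_0$.
\item[Case 3:] $u_t\in K$ and $c_n(B_{u_t}\cup e)>c_n(B_{u_0})$.\\
Add $e$ to $B_{u_t}$, and reassign each of $i_0,\ldots,i_{t-1}$ to her index under $f$. Every agent in $[n-1]$ is in situation (a) or (b). The set $K$ becomes $(K\setminus u_t)\cup u_0$. For agent $n$, each part in this set costs at most $c_n(B_{u_0})$, and each other part costs at least $c_n(B_{u_0})$. Hence \eqref{eq:I2} holds.
\end{description}
In every case the new state is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The state with all parts empty is valid for any $\sigma$. Insert $e_1,\ldots,e_m$ in this order by Lemma~\ref{lem:insert}. Then let $A_i=B_{\sigma(i)}$ for $i\in[n-1]$, and let $A_n=\bigcup_{u\in K}B_u$. Summing \eqref{eq:I1} and \eqref{eq:I2} over $K$ where needed, we obtain
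\begin{equation}\label{eq:final}
c_i^-(A_i)\le c_i(A_{i'}),\qquad c_i^-(A_i)\le\frac{c_i(A_n)}{k},\qquad \frac{c_n(A_n)}{k}\le c_n(A_i)
\end{equation}
for all $i,i'\in[n-1]$. Thus $A$ is WEFX.

Each insertion takes time polynomial in $n$, $m$, and $k$. If $k>m\ge1$, we run the procedure with $m$ in place of $k$. There are then more parts than chores, so some part is empty, and \eqref{eq:I1} gives $c_i^-(A_i)=0$ for all $i\in[n-1]$. Hence \eqref{eq:final} also holds for the original $k$, and the total running time is polynomial.
\end{proof}

\begin{corollary}\label{cor:many}
If agent $n$ in Theorem~\ref{thm:many} has an arbitrary weight $W\ge1$, then a $\sqrt{1+1/\lfloor W\rfloor}$-WEFX allocation exists.
\end{corollary}
\begin{proof}
Let $j=\lfloor W\rfloor$. By \eqref{eq:final}, the choice $k=j$ gives the ratio $W/j$, and the choice $k=j+1$ gives the ratio $(j+1)/W$. The smaller of the two is at most their geometric mean $\sqrt{1+1/j}$.
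\end{proof}

\begin{thebibliography}{99}

\bibitem{AL26}
H.~Aziz and B.~Li.
On the incompatibility of weighted PROPX and Pareto optimality for indivisible chores.
arXiv:2608.16130, 2026.

\bibitem{BT96}
S.~J. Brams and A.~D. Taylor.
{\it Fair Division: From Cake-Cutting to Dispute Resolution}.
Cambridge University Press, 1996.

\bibitem{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
{\it ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CISZ21}
M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick.
Weighted envy-freeness in indivisible item allocation.
{\it ACM Transactions on Economics and Computation}, 9(3), 2021.

\bibitem{CGM24}
B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn.
EFX exists for three agents.
{\it Journal of the ACM}, 71(1), 2024.

\bibitem{GM26}
J.~Garg and A.~Murhekar.
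Existence of 2-EFX allocations of chores.
In {\it AAAI}, 2026.

\bibitem{HT26}
W.~He and B.~Tao.
EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence.
arXiv:2606.08872, 2026.

\bibitem{KMS23}
Y.~Kobayashi, R.~Mahara, and S.~Sakamoto.
EFX allocations for indivisible chores: Matching-based approach.
In {\it SAGT}, pages 257--270, 2023.

\bibitem{LLW22}
B.~Li, Y.~Li, and X.~Wu.
Almost (weighted) proportional allocations for indivisible chores.
In {\it WWW}, pages 122--131, 2022.

\bibitem{Mur26}
A.~Murhekar.
A polynomial-time algorithm for constant-factor EFX allocations of chores.
arXiv:2611.21387, 2026.

\bibitem{NT25}
T.~Y. Neoh and N.~Teh.
Understanding EFX allocations: Counting and variants.
In {\it AAAI}, 2025.

\bibitem{PR20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
{\it SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

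\bibitem{Pra26}
V.~Prakash HV.
$1/\sqrt2$-EFX allocations exist.
arXiv:2611.41829, 2026.

\bibitem{QFL26}
G.~Qin, Q.~Fang, M.~Li, W.~Liu, and X.~Chen.
Polynomial-time approximate EFX for chores via flow and matching.
arXiv:2611.07468, 2026.

\bibitem{SHY24}
M.~Springer, M.~Hajiaghayi, and H.~Yami.
Almost envy-free allocations of indivisible goods or chores with entitlements.
In {\it AAAI}, 2024.

\bibitem{Suk25}
W.~Suksompong.
Weighted fair division of indivisible items: A review.
{\it Information Processing Letters}, 187, 2025.

\bibitem{WZZ23}
X.~Wu, C.~Zhang, and S.~Zhou.
Weighted EF1 allocations for indivisible chores.
In {\it EC}, 2023.

\end{thebibliography}

\end{document}
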